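\documentclass[fleqn,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\id}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[On the derived series]{On the derived series of an associative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an associative ring with $2R=R$, let $D_k$ be the terms of its
derived series as a Lie ring, and let $P$ be the ideal generated by $D_3$.
We prove that $[R,P^{2^{k+1}}]\subseteq D_k\subseteq P^{2^{k-3}}$ for all
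$k\ge 3$. Thus the Lie derived length of $R$ is the binary logarithm of the
nilpotency index of $P$, up to an additive constant. This gives the optimal
order $2^k$, in place of $10^k$, in the structure theorem for Lie solvable
rings. We prove a similar inclusion for every outer commutator word. We also
show that if $R$ is radical and its adjoint group has derived length $k$, then
$R$ has Lie derived length at most $k+7$.
\end{abstract}

\maketitle

\section{Introduction}

An associative ring $R$ is a Lie ring under the bracket $[a,b]=ab-ba$. It
therefore has a lower central series $L_1=R$, $L_{i+1}=[R,L_i]$, and a derived
series $D_0=R$, $D_{k+1}=[D_k,D_k]$. The terms of these series are usually not
ideals, and one would like to know where they lie in relation to the ideals of
$R$.

Much is known about the lower central series. Its quotients were studied by
Feigin and Shoikhet \cite{FS} for free algebras, and by Dobrovolska, Kim, Ma
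and Etingof \cite{DKM} for free algebras and for algebras with relations. The
ideals $M_i$ generated by the $L_i$ satisfy $M_iM_j\subseteq M_{i+j-2}$ in
every ring (Gupta and Levin \cite{GL}; see \cite{BJ} for a refinement). Only a
constant is lost in this inclusion, so $M_i$ contains a power of $M_3$ whose
exponent is linear in $i$.

For the derived series, the basic result is due to Zalesskii and Smirnov
\cite{ZS} and to Sharma and Srivastava \cite{SS}. In the form given in
\cite{SS}, it says that if $3$ is invertible in $R$ and $D_k=0$ with $k\ge3$,
then the ideal $J$ generated by all elements $[[[a,b],[c,d]],e]$ is nilpotent
of index at most $\frac29(19\cdot 10^{k-3}-1)$. In rings of triangular
matrices this index is $2^{k-2}$.

A related question concerns a (Jacobson) radical ring $R$ and its adjoint group
$1+R$. By the theorems of Jennings \cite{J} and Du \cite{Du}, the group is
nilpotent exactly when the Lie ring is, and the two classes are equal. Amberg
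and Sysak \cite{AS} proved that solvability of the group implies solvability of
the Lie ring. This raises the question of how the two derived lengths compare.

In this paper we settle the order of growth in the first problem, and answer
the second up to an additive constant, for rings with $2R=R$. These include all
algebras over fields of characteristic different from $2$. Let $P$ be the ideal
generated by $D_3$. Our main result is the commutator formula
$$
\big[[R,P^i],[R,P^j]\big]\supseteq [R,P^{i+j+9}],
$$
in which $9$ may be replaced by $7$ when $i=j$. As in the theorem of Gupta and
Levin, the loss is a constant. It follows that
$$
[R,P^{2^{k+1}}]\subseteq D_k\subseteq P^{2^{k-3}},\qquad k\ge 3 .
$$

In Section 2 we show that every Lie ideal $U$ of any ring contains $[R,PN]$,
where $N$ is the ideal generated by $[R,U]$. In Section 3 we prove the
commutator formula. In Section 4 we apply it to the derived series and to all
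outer commutator words, and obtain the optimal order of the nilpotency index in
a Lie solvable ring. Without the hypothesis $2R=R$ we reach only the order
$3^k$. In Section 5 we show that the Lie derived length of a radical ring with
$2R=R$ exceeds the derived length of its adjoint group by at most $7$.

\section{The structure of Lie ideals}

\subsection{Some notations}
In Sections 2 and 3, $A$ is an associative ring with $1$. For additive
subgroups $X,Y$ of $A$, the symbols $XY$ and $[X,Y]$ denote additive spans, and
$\id{X}$ is the two-sided ideal generated by $X$. A Lie ideal is an additive
subgroup $U$ with $[A,U]\subseteq U$. In this case $\id{U}=AU=UA$. The
commutator of two Lie ideals is a Lie ideal. We write $D_k=D_k(A)$ and
$$
P=\id{D_3}.
$$
We will often use the identity
\begin{equation}\label{cyc}
[ab,c]+[bc,a]+[ca,b]=0 .
\end{equation}
The following lemma is standard and goes back to Herstein \cite{H}.

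\begin{lemma}\label{herstein}
We have $P\subseteq D_2+D_2D_2$ and $[A,P]\subseteq D_2$.
\end{lemma}

\begin{proof}
The ideal $P$ is spanned by the elements $[u,v]a=[u,va]-v[u,a]$ with
$u,v\in D_2$ and $a\in A$. This gives the first inclusion. The second follows
from it, because $[uv,a]=[u,va]+[v,au]\in D_2$.
\end{proof}

Let $E=A\otimes_{\Z}A^{\rm op}$, and put $\lambda_a=a\otimes1$,
$\rho_a=1\otimes a$ and $\delta_a=\lambda_a-\rho_a$. The ring $E$ acts on $A$
by $\lambda_ax=ax$ and $\rho_ax=xa$, so that $\delta_ax=[a,x]$. In $E$ we have
\begin{equation}\label{leibniz}
\delta_{ab}=\lambda_a\delta_b+\rho_b\delta_a,\qquad
\delta_{ab}=\delta_a\lambda_b+\delta_b\rho_a .
\end{equation}
Let $T\subseteq E$ be the additive span of all nonempty products of the
elements $\delta_a$. (For algebras, this ring is studied in \cite{ShS}.) Then
$TU\subseteq[A,U]$ for every Lie ideal $U$. Let $E_P$ be the two-sided ideal of
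$E$ spanned by the elements $\lambda_p\rho_b$ with $p\in P$ and $b\in A$.

\subsection{The main theorem about Lie ideals}

\begin{theorem}\label{sandwich}
For every Lie ideal $U$ of $A$ we have
$$
\big[A,\,P\id{[A,U]}\big]\subseteq [A,U]\subseteq U .
$$
\end{theorem}

The ideal $P\id{[A,U]}=P[A,U]$ is spanned by the elements $\lambda_p\delta_cu$
with $p\in P$, $c\in A$, $u\in U$. So the theorem follows from the next
statement, which we will also need in Section 3.

\begin{proposition}\label{operator}
For all $a,c\in A$ we have $\delta_aE_P\,\delta_c\subseteq T$.
\end{proposition}

\begin{remark}
Lie ideals of simple and prime rings are described in \cite{H} and \cite{LM};
see \cite{GLT} for recent results when $\id{[A,U]}=A$. In an arbitrary ring,
the proof of Lemma \ref{herstein} gives $[A,\id{[U,U]}]\subseteq U$. That
inclusion is quadratic in $U$. For our purposes it is essential that Theorem
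\ref{sandwich} is linear in $U$.
\end{remark}

\subsection{Proof of Proposition \ref{operator}}
Let $\omega(a,b,c)$ be the class of $\delta_a\lambda_b\delta_c$ in the abelian
group $E/T$. It is also the class of $\delta_a\rho_b\delta_c$, since
$\delta_a\delta_b\delta_c\in T$. We begin with two lemmas.

\begin{lemma}\label{relations}
The map $\omega$ changes sign under every transposition of its arguments, and
it satisfies
\begin{align}
\omega(ab,c,d)-\omega(a,bc,d)+\omega(a,b,cd)-\omega(da,b,c)&=0,
\label{cocycle}\\
\omega(a,bc,d)+\omega(a,bd,c)+\omega(b,ac,d)+\omega(b,ad,c)&=0.
\label{rect}
\end{align}
\end{lemma}

\begin{proof}
Expand $\delta_a\delta_{bc}\in T$ by the first formula in \eqref{leibniz}, and
$\delta_{ab}\delta_c\in T$ by the second. We get
$\omega(a,b,c)+\omega(a,c,b)=0$ and $\omega(a,b,c)+\omega(b,a,c)=0$. This is
the first claim. In particular, $\omega$ is invariant under cyclic
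permutations.

Let $\varphi$ be the class of $\delta_a\lambda_b\rho_c\delta_d$. Expanding
$\delta_a\lambda_b\delta_{dc}$ by the first formula and
$\delta_{ca}\lambda_b\delta_d$ by the second, we find
$$
\varphi=\omega(a,b,dc)-\omega(a,bd,c),\qquad
\varphi=\omega(ca,b,d)-\omega(c,ab,d).
$$
The equality of these expressions is \eqref{cocycle} for the quadruple
$(c,a,b,d)$.

Next, the class of $\delta_a\lambda_b\delta_c\delta_d$ is
$$
\omega(a,bc,d)-\varphi=\omega(a,bc,d)+\omega(a,bd,c)-\omega(a,b,dc).
$$
The element $\delta_a\lambda_b\delta_c+\delta_b\lambda_a\delta_c$ lies in $T$,
and so does its product with $\delta_d$. Hence the last expression vanishes
after symmetrization in $a,b$. This is \eqref{rect}.
\end{proof}

Relation \eqref{cocycle} says that $\omega$ is a cyclic $2$-cocycle. Together
with \eqref{rect}, it forces $\omega$ to have a large kernel.

\begin{lemma}\label{kernel}
We have $\omega(D_2,A,A)=0$.
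\end{lemma}

\begin{proof}
Relation \eqref{cocycle} for the quadruple $(a,c,b,d)$ can be written as
$$
\omega(b,ac,d)+\omega(a,cb,d)+\omega(a,bd,c)+\omega(b,da,c)=0 .
$$
Subtracting it from \eqref{rect}, we obtain
\begin{equation}\label{swap}
\omega([b,c],a,d)=-\omega([a,d],b,c).
\end{equation}
The right hand side is an additive function of $[a,d]$. So \eqref{cyc} gives
\begin{equation}\label{tri}
\omega(y,ab,c)+\omega(y,bc,a)+\omega(y,ca,b)=0\qquad\text{for } y\in D_1 .
\end{equation}

Now let $y,z\in D_1$. Relation \eqref{cocycle} for $(a,y,c,z)$ reads
$$
\big(\omega(z,ay,c)+\omega(z,yc,a)\big)
+\big(\omega(y,cz,a)+\omega(y,za,c)\big)=0 .
$$
By \eqref{tri}, the first sum is $-\omega(z,ca,y)=\omega(y,ca,z)$, and the
second is $-\omega(y,ac,z)$. Therefore $\omega([a,c],y,z)=0$. By \eqref{swap},
$\omega([y,z],a,c)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{operator}]
Take $a,b\in D_2$ in \eqref{cocycle}. The last three terms vanish by Lemma
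\ref{kernel}, so $\omega(D_2D_2,A,A)=0$. By Lemma \ref{herstein}, $\omega$
vanishes whenever one of its arguments lies in $P$. Thus
$\delta_a\lambda_p\delta_c\in T$ for all $p\in P$ and $a,c\in A$. Finally,
$$
\delta_a\lambda_p\rho_b\delta_c
=\delta_a\lambda_{pb}\delta_c-(\delta_a\lambda_p\delta_b)\delta_c\in T .
\qedhere
$$
\end{proof}

\section{The structure of $[\g_i,\g_j]$}

\subsection{The main theorem about commutators}
Fix an ideal $I\subseteq P$ of $A$, put $I^0=A$, and consider the decreasing
sequence of Lie ideals
$$
\g_i=[A,I^i],\qquad i\ge0 .
$$
Repeated use of \eqref{cyc} gives
$[u_1\cdots u_i,z]=\sum_s[u_s,\,u_{s+1}\cdots u_i\,z\,u_1\cdots u_{s-1}]$.
Hence
\begin{equation}\label{upper}
[I^i,I^j]\subseteq\g_{i+j-1}\qquad\text{for } i\ge0,\ j\ge1 .
\end{equation}
(For $i=0$ this is obvious.) The main theorem is an inclusion in the opposite
direction.

\begin{theorem}\label{main}
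Suppose that $2I=I$. Then for all $i,j\ge0$ we have
$$
[\g_i,\g_i]\supseteq\g_{2i+7},\qquad [\g_i,\g_j]\supseteq\g_{i+j+9}.
$$
\end{theorem}

We will deduce it from the following two lemmas.

\begin{lemma}\label{abelian}
If $[\g_i,\g_i]=0$, then $I^{2i+2}=0$.
\end{lemma}

\begin{lemma}\label{central}
If $[\g_i,\g_i]$ is central in $A$, then $2[\g_{i+2},\g_{i+2}]=0$.
\end{lemma}

The formation of $D_k$, $P$ and $\g_i$ commutes with passing to a quotient ring
of $A$. We use this below without comment.

\subsection{Proof of Lemma \ref{abelian}}
We need two facts about centralizers. They are proved by substitutions of the
kind used in \cite{H}.

\begin{lemma}\label{centralizer}
Let $K$ be an ideal of $A$ and let $y\in A$. Suppose that either

{\rm (a)} $y$ commutes with $[A,K]$, or

{\rm (b)} $[y,K]$ is central in $A$.

\noindent Then $\id{D_2}\,K\,\id{[A,y]}=0$.
\end{lemma}

\begin{proof}
Write $a'=[y,a]$. We first show that
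\begin{equation}\label{quad}
[m,r]\,p\,r'=0\qquad\text{for all } m,r\in A,\ p\in K .
\end{equation}
In case (a), both $[p,r]$ and $[p,r]r=[pr,r]$ commute with $y$. Hence
\begin{equation}\label{first}
[p,r]\,r'=0 .
\end{equation}
Replacing $p$ by $mp$ and using $[mp,r]=m[p,r]+[m,r]p$, we get \eqref{quad}.
In case (b), the element $pr'=(pr)'-p'r$ commutes with $r$. The same holds with
$mp$ in place of $p$, so $0=[mpr',r]=[m,r]pr'$.

Linearization of \eqref{quad} gives $[m,r]\,p\,s'=-[m,s]\,p\,r'$. Fix $p\in K$
and consider the expression
$$
[a,b][c,d]\,p\,s'
$$
as a function of $a,b,c,d,s\in A$. It changes sign under the transpositions
$(a\,b)$, $(c\,d)$ and $(d\,s)$. It also changes sign under $(b\,s)$, because
$[c,d]p\in K$. These four transpositions generate the symmetric group on five
letters. So the expression is fixed by the even permutation $(a\,c)(b\,d)$,
that is, $[[a,b],[c,d]]\,p\,s'=0$. Since $K$ is an ideal, the lemma follows.
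\end{proof}

\begin{lemma}\label{level}
For all $i\ge0$ we have $I^{i+1}\subseteq\id{[A,\g_i]}$.
\end{lemma}

\begin{proof}
We may assume that $\g_i$ is central. Then \eqref{first} holds for $K=I^i$ and
every $y\in A$, and its linearization is $[p,r][y,s]+[p,s][y,r]=0$. Hence for
$p\in I^i$ we have
$$
0=[[py,r],s]=p[[y,r],s]+[p,s][y,r]+[p,r][y,s]=p[[y,r],s].
$$
Since $D_3\subseteq[[A,A],A]$, we get $I^iP=0$, and so $I^{i+1}=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{abelian}]
By Lemma \ref{centralizer}(a), $\id{D_2}\,I^i\,\id{[A,\g_i]}=0$. The first
factor contains $I$, and the last contains $I^{i+1}$ by Lemma \ref{level}.
\end{proof}

\subsection{Proof of Lemma \ref{central}}
Put $U=\g_i$. The commutator is a skew-symmetric invariant form on $U$ with
central values. We will extend its restriction to a smaller Lie ideal to a form
on ideals of $A$ which behaves like the trace of a product. Such a form has to
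be symmetric on long enough products.

Let $*$ be the anti-automorphism of $E$ with $\lambda_a^*=\rho_a$ and
$\rho_a^*=\lambda_a$. Then $\delta_a^*=-\delta_a$. Since $[U,U]$ is central, we
have $[\delta_ax,y]=-[x,\delta_ay]$ for $x,y\in U$. Therefore
\begin{equation}\label{adjoint}
[\theta x,y]=[x,\theta^*y]\qquad\text{for }\theta\in T,\ x,y\in U .
\end{equation}
Consider the ideals
$$
Y=\id{[A,U]},\qquad X=IY=I[A,U].
$$
By Lemma \ref{level}, $Y\supseteq I^{i+1}$ and $X\supseteq I^{i+2}$. By Theorem
\ref{sandwich},
\begin{equation}\label{inside}
\g_{i+2}\subseteq[A,X]\subseteq[A,U].
\end{equation}

\begin{lemma}\label{form}
There is a biadditive map $\beta:X\times Y\to A$ such that

{\rm (i)} $\beta(p,mq)=\beta(pm,q)$ and $\beta(p,qm)=\beta(mp,q)$ for all
$m\in A$;

{\rm (ii)} $\beta(p,q)=[p,q]$ if $p\in X\cap U$ and $q\in[A,U]$.
\end{lemma}

\begin{proof}
Write $q\in Y$ as $q=\sum_l\nu_l\delta_{s_l}y_l$ with $\nu_l\in E$,
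$s_l\in A$, $y_l\in U$. For $p\in X$ put
$$
\beta(p,q)=\sum_l\,[\,\delta_{s_l}^*\nu_l^*\,p,\ y_l\,].
$$
We must check that this does not depend on the way $q$ is written. The sum is
additive in $p$, so we may take $p=\lambda_u\delta_rx$ with $u\in I$, $r\in A$,
$x\in U$. Then $\nu_l^*\lambda_u\in E_P$, so
$\delta_{s_l}^*\nu_l^*\lambda_u\delta_r\in T$ by Proposition \ref{operator}.
By \eqref{adjoint}, the sum equals
$$
\sum_l\,[\,x,\ \delta_r^*\lambda_u^*\nu_l\delta_{s_l}y_l\,]
=[\,x,\ \delta_r^*\lambda_u^*\,q\,].
$$
This expression involves $q$ but not its presentation. Thus $\beta$ is well
defined and biadditive.

By construction, $\beta(p,\nu q)=\beta(\nu^*p,q)$ for all $\nu\in E$, which
gives (i). If $p\in X\cap U$ and $q=\delta_sy$ with $y\in U$, then
$\beta(p,q)=[\delta_s^*p,y]=[p,q]$ by \eqref{adjoint}. This gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{central}]
Let $n=i+2$, so that $I^n\subseteq X$ and $I^{n-1}\subseteq Y$. For
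$u_1,\ldots,u_{2n}\in I$, Lemma \ref{form}(i) gives
\begin{align*}
\beta(u_1\cdots u_n,\ u_{n+1}\cdots u_{2n})
&=\beta(u_1\cdots u_{n+1},\ u_{n+2}\cdots u_{2n})\\
&=\beta(u_2\cdots u_{n+1},\ u_{n+2}\cdots u_{2n}u_1).
\end{align*}
So the value does not change when the $2n$ letters are rotated by one step.
After $n$ steps the two arguments are interchanged. Hence $\beta$ is symmetric
on $I^n\times I^n$.

Now let $x,y\in\g_n$. These elements lie in $I^n$, and in $[A,U]$ by
\eqref{inside}. By Lemma \ref{form}(ii),
$[x,y]=\beta(x,y)=\beta(y,x)=[y,x]$. Thus $2[x,y]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We claim that
\begin{equation}\label{balanced}
I^{2i+6}\subseteq\id{[A,[\g_i,\g_i]]}.
\end{equation}
To see this, we may assume that $[\g_i,\g_i]$ is central. Since $2I=I$, we have
$2\g_{i+2}=\g_{i+2}$. So Lemma \ref{central} gives $[\g_{i+2},\g_{i+2}]=0$, and
Lemma \ref{abelian} gives $I^{2i+6}=0$.

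Next we claim that
\begin{equation}\label{unbalanced}
I^{i+j+8}\subseteq\id{[A,[\g_i,\g_j]]}.
\end{equation}
We may assume that $i\ge j$ and that $[\g_i,\g_j]$ is central. Put
$K=I^{i-j+1}$. Then $[\g_j,K]\subseteq\g_i$ by \eqref{upper}. By the Jacobi
identity, $[[\g_j,\g_j],K]$ is contained in $[\g_j,\g_i]$, so it is central.
Lemma \ref{centralizer}(b) now gives
$$
\id{D_2}\;I^{i-j+1}\;\id{[A,[\g_j,\g_j]]}=0 .
$$
By \eqref{balanced}, this product contains
$I\cdot I^{i-j+1}\cdot I^{2j+6}=I^{i+j+8}$.

It remains to apply Theorem \ref{sandwich} to the Lie ideals $[\g_i,\g_i]$ and
$[\g_i,\g_j]$. Since $I\subseteq P$, the inclusions \eqref{balanced} and
\eqref{unbalanced} give the two statements of the theorem. \qed

\section{The structure of $D_k(R)$}

From now on, $R$ is an associative ring which need not have a unit. We apply
the preceding sections to the ring $A=\Z\oplus R$ obtained by adjoining a unit,
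with $I=P$. For $k\ge1$ we have $D_k(A)=D_k(R)$. So $P$ is the ideal of $R$
generated by $D_3(R)$, and
$$
\g_0=[R,R],\qquad \g_i=[R,P^i]\quad(i\ge1).
$$
If $2R=R$, then $2P=P$, and Theorem \ref{main} applies.

\subsection{The derived series and outer commutators}
A variable is an outer commutator word of weight $1$. If $w_1,w_2$ are outer
commutator words of weights $d_1,d_2$ in disjoint sets of variables, then
$w=[w_1,w_2]$ is an outer commutator word of weight $d_1+d_2$. The additive
span of its values in $R$ is $w(R)=[w_1(R),w_2(R)]$. For example, $L_d$ comes
from a word of weight $d$, and $D_k$ from a word of weight $2^k$.

\begin{theorem}\label{derived}
Suppose that $2R=R$. Then

{\rm (i)} for all $k\ge3$,
$$
[R,P^{2^{k+1}-7}]\subseteq D_k\subseteq P^{2^{k-3}};
$$

{\rm (ii)} for every outer commutator word $w$ of weight $d\ge2$,
$$
[R,P^{9(d-1)}]\subseteq w(R).
$$
\end{theorem}

\begin{proof}
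The second inclusion in (i) follows from $D_3\subseteq P$ by induction. For the
first, put $n_k=2^{k+1}-7$. Then $n_2=1$ and $n_{k+1}=2n_k+7$. We have
$\g_{n_2}\subseteq D_2$ by Lemma \ref{herstein}. If $\g_{n_k}\subseteq D_k$,
then Theorem \ref{main} gives
$\g_{n_{k+1}}\subseteq[\g_{n_k},\g_{n_k}]\subseteq D_{k+1}$.

In (ii) we prove $\g_{9(d-1)}\subseteq w(R)$ for all $d\ge1$. The case $d=1$ is
obvious. The induction step is Theorem \ref{main}, because
$9(d_1-1)+9(d_2-1)+9=9(d_1+d_2-1)$.
\end{proof}

\subsection{Lie solvable rings}
The Lie derived length of $R$ is the least $k$ with $D_k=0$. The nilpotency
index of $P$ is the least $t\ge1$ with $P^t=0$.

\begin{theorem}\label{solvable}
Suppose that $2R=R$. Then $R$ is Lie solvable if and only if $P$ is nilpotent.
In this case the Lie derived length $k$ of $R$ and the nilpotency index $t$ of
$P$ satisfy
$$
\log_2t-1\le k\le\lceil\log_2t\rceil+3 .
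$$
Moreover, if $w(R)=0$ for an outer commutator word $w$ of weight $d$, then
$P^{9d}=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{level}, $\g_i=0$ implies $P^{i+1}=0$. So if $D_k=0$ with
$k\ge3$, then $P^{2^{k+1}}=0$ by Theorem \ref{derived}(i). If $k<3$, then
$P=0$. The upper bound for $k$ follows from $D_{3+s}\subseteq P^{2^s}$. The
last statement follows in the same way from Theorem \ref{derived}(ii).
\end{proof}

To compare this with \cite{SS}, recall that $J=\id{[D_2,R]}$.

\begin{corollary}\label{J}
Let $R$ be a ring with $1$ in which $6$ is invertible. If $D_k=0$, then
$J^{2^{k+3}}=0$.
\end{corollary}

\begin{proof}
For derived length $3$, the bound of \cite{SS} quoted in the introduction
equals $4$. Applied to $R/P$, it gives $J^4\subseteq P$. Now use Theorem
\ref{solvable}.
\end{proof}

\begin{example}
Let $k\ge3$, let $R$ be the algebra of upper triangular matrices of size
$2^{k-1}$ over a field, and let $N$ be its radical. Then $D_s=N^{2^{s-1}}$ for
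$s\ge1$, so $R$ has Lie derived length $k$. The ideals $P=N^4$ and $J=N^2$ have
nilpotency indices $2^{k-3}$ and $2^{k-2}$. Thus the order $2^k$ in Theorem
\ref{solvable} and Corollary \ref{J} cannot be improved.
\end{example}

\subsection{Finitely generated algebras}
For a finitely generated algebra, in particular for the free algebra $A_n$, one
can replace $P$ by the commutator ideal $M_2=\id{D_1}$. We also obtain a
description of the lower central series $L_m(D_1)$ of the Lie algebra
$D_1=[R,R]$.

\begin{corollary}
Let $F$ be a field of characteristic different from $2$, and let $n\ge1$. There
is a constant $c=c(n,F)$ such that in every $F$-algebra $R$ with $n$
generators, for all $k\ge3$ and $m\ge1$,
$$
[R,M_2^{\,c\,2^{k+1}}]\subseteq D_k\subseteq M_2^{\,2^{k-1}},\qquad
[R,M_2^{\,18cm}]\subseteq L_m(D_1)\subseteq M_2^{\,m}.
$$
\end{corollary}

\begin{proof}
The upper inclusions are obvious. The space $L_m(D_1)$ comes from an outer
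commutator word of weight $2m$. So by Theorem \ref{derived} it is enough to
find $c$ with $M_2^c\subseteq P$ in $A_n$.

The algebra $A_n/P$ is a finitely generated PI-algebra. By Kaplansky's theorem,
each of its primitive quotients is finite-dimensional and simple over its
center. Such a quotient is commutative, because it satisfies $D_3=0$ and
$\mathfrak{sl}_s$ is perfect for $s\ge2$. So $M_2/P$ lies in the Jacobson
radical of $A_n/P$. The Jacobson radical of a finitely generated PI-algebra is
nilpotent by the Razmyslov--Kemer--Braun theorem \cite{Br}.
\end{proof}

\subsection{Arbitrary characteristic}
The hypothesis on the prime $2$ was used only to remove the factor $2$ in Lemma
\ref{central}. Without it we have a weaker result.

\begin{proposition}\label{three}
Let $R$ be any associative ring. Then $[R,P^{3^k-1}]\subseteq D_k$ for all
$k\ge2$. In particular, $D_k=0$ implies $P^{3^k}=0$.
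\end{proposition}

\begin{proof}
Let $W=[\g_i,\g_i]$, and assume first that $W$ is central. Lemma \ref{abelian},
applied to $A/\id{W}$, gives $P^{2i+2}\subseteq WA$. Let $z\in W$, $x\in D_1$
and $y\in\g_i$. Since $z\in P^i$ is central, $zx\in\g_i$. So $z[x,y]=[zx,y]$ is
central, and $z[A,[x,y]]=0$.

Thus $[D_1,\g_i]$ is central in the quotient of $A$ by the annihilator of $W$.
In this quotient $D_2$ commutes with $\g_i$, by the Jacobi identity. Since
$P\subseteq\id{[A,D_2]}$, Lemma \ref{centralizer}(a) shows that $P^{i+2}$
vanishes there. Hence $P^{i+2}W=0$ in $A$, and $P^{3i+4}=0$.

For general $W$ this means that $P^{3i+4}\subseteq\id{[A,W]}$. By Theorem
\ref{sandwich}, $[\g_i,\g_i]\supseteq\g_{3i+5}$. Starting from
$\g_1\subseteq D_2$, we obtain $\g_{n}\subseteq D_k$ for
$n=(7\cdot3^{k-2}-5)/2<3^k$. The last statement follows from Lemma
\ref{level}.
\end{proof}

\begin{remark}
We have not been able to decide whether the order $2^k$ is also correct in
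characteristic $2$. The main difficulty comes from rings of $2\times2$
matrices, whose derived series is governed by Jordan products of the entries;
see \cite{BTV}. When $2R=R$, the rotation of letters in the proof of Lemma
\ref{central} overcomes it.
\end{remark}

\section{The derived length of the adjoint group}

\subsection{The main theorem about radical rings}
Let $R$ be a radical ring, so that $\Gamma=1+R$ is a subgroup of the group of
units of $A$. We write $(g,h)=g^{-1}h^{-1}gh$. For an outer commutator word
$w=[w_1,w_2]$, the verbal subgroup is $w(\Gamma)=(w_1(\Gamma),w_2(\Gamma))$.

\begin{theorem}\label{group}
Let $R$ be a radical ring with $2R=R$.

{\rm (i)} If $w(\Gamma)=1$ for an outer commutator word $w$ of weight $d$, then
$P^{29d}=0$.

{\rm (ii)} If $\Gamma$ is solvable of derived length $k$, then the Lie derived
length of $R$ is at most $k+7$.
\end{theorem}

The proof transfers Theorem \ref{main} to $\Gamma$ by successive approximation.

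\begin{definition}
A subgroup $H\subseteq\Gamma$ \emph{reaches level} $i$ if for every $n\ge i$
and every $x\in\g_n$ there is $h\in H$ with $h\equiv1+x\pmod{P^{n+11}}$.
\end{definition}

\begin{lemma}\label{start}
The groups $\Gamma$ and $(\Gamma,\Gamma)$ reach level $20$.
\end{lemma}

\begin{proof}
It is enough to treat $(\Gamma,\Gamma)$. Let $n\ge20$. The map $1+x\mapsto x$
is a homomorphism from $1+P^n$ to $P^n/P^{2n}$. For $g\in\Gamma$ and
$p\in P^n$, it sends the commutator $g(1+p)g^{-1}(1+p)^{-1}$ to the class of
$gpg^{-1}-p=[g-1,\,pg^{-1}]$. These elements span $\g_n$, and $2n\ge n+11$.
\end{proof}

\begin{lemma}\label{step}
Suppose that $H_1$ and $H_2$ reach levels $i\ge20$ and $j\ge20$. Then
$(H_1,H_2)$ reaches level $i+j+9$.
\end{lemma}

\begin{proof}
Fix $n\ge i+j+9$. Let $S$ be the set of all $x\in P^{n-9}$ such that $1+x$ is
congruent modulo $P^{n+11}$ to an element of $(H_1,H_2)$. Since
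$2(n-9)\ge n+11$, the set $S$ is an additive group. It contains $P^{n+11}$. We
have to show that $\g_n\subseteq S$.

Let $m\ge n$, and put $l=m-j-9\ge i$. Take $x_1\in\g_l$ and $x_2\in\g_j$, and
choose
$$
h_1=1+x_1+e_1\in H_1,\qquad h_2=1+x_2+e_2\in H_2
$$
with $e_1\in P^{l+11}$ and $e_2\in P^{j+11}$. We have
$$
(h_1,h_2)=1+h_1^{-1}h_2^{-1}[h_1,h_2].
$$
Here $[h_1,h_2]\in P^{l+j}\subseteq P^{n-9}$ and
$h_1^{-1}h_2^{-1}\in1+P^{20}$. Hence $[h_1,h_2]\in S$. On the other hand,
\eqref{upper} gives
$$
[h_1,h_2]-[x_1,x_2]\in[P^{l+11},P^j]+[P^l,P^{j+11}]
\subseteq\g_{l+j+10}=\g_{m+1}.
$$
By Theorem \ref{main}, it follows that
$$
\g_m\subseteq[\g_l,\g_j]\subseteq S+\g_{m+1}\qquad\text{for all } m\ge n .
$$
Since $\g_{n+11}\subseteq S$, we conclude that $\g_n\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
In both parts $\Gamma$ is solvable, because $w(\Gamma)$ contains a term of the
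derived series of $\Gamma$. By the theorem of Amberg and Sysak \cite{AS}, a
radical ring with solvable adjoint group is Lie solvable. So $P$ is nilpotent,
by Theorem \ref{solvable}.

Suppose that the trivial subgroup reaches level $i$. Then
$\g_i\subseteq P^{i+11}$, and Lemma \ref{level} gives
$P^{i+1}\subseteq P^{i+11}$. Since $P$ is nilpotent, $P^{i+1}=0$.

By Lemmas \ref{start} and \ref{step} and induction on $d$, the subgroup
$w(\Gamma)$ reaches level $20d+9(d-1)=29d-9$. This proves (i).

In (ii) we may assume that $k\ge1$. Starting the same induction from
$(\Gamma,\Gamma)$, we see that the $k$-th derived subgroup reaches level
$29\cdot2^{k-1}-9<2^{k+4}$. Therefore $D_{k+7}\subseteq P^{2^{k+4}}=0$.
\end{proof}

\subsection{Comparison of the two derived lengths}
For the opposite inequality we use the theorem of Smirnov \cite{Sm}: a Lie
solvable algebra with $1$ over a field of characteristic different from $2$ has
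a solvable group of units.

\begin{corollary}
Let $F$ be a field of characteristic different from $2$. There is a constant
$c=c(F)$ with the following property. If $R$ is a radical $F$-algebra and one of
$R$ and $1+R$ is solvable, as a Lie ring or as a group respectively, then so is
the other. Their derived lengths $k_{\rm Lie}$ and $k_{\rm gr}$ satisfy
$$
k_{\rm Lie}-7\le k_{\rm gr}\le k_{\rm Lie}+c .
$$
\end{corollary}

\begin{proof}
One implication and the first inequality are Theorem \ref{group}(ii). For the
converse, note that the class of unital $F$-algebras with $D_3=0$ is closed
under Cartesian products. So by Smirnov's theorem the derived lengths of their
unit groups are bounded by some $c_0$. The group $(1+R)/(1+P)$ embeds in the
unit group of such an algebra, namely $F\oplus R/P$.

By Theorem \ref{solvable}, $P^{2^{k_{\rm Lie}+1}}=0$. Since
$(1+P^n,1+P^n)\subseteq1+P^{2n}$, the group $1+P$ has derived length at most
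$k_{\rm Lie}+1$. So we can take $c=c_0+1$.
\end{proof}

\end{document}
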